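\documentclass[a4paper,twoside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dif}{\mathsf{dif}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\um}{\underline{m}}
\newcommand{\isomto}{\overset{\sim}{\to}}
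\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cf}{\textit{cf }}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\Fil}{\mathsf{Fil}}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\title[Multivariable Sen theory by spectral projectors]{Multivariable Sen theory and de Rham representations by spectral projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic with perfect residue field, and $\Delta$ a finite set. Brinon, Chiarellotto and Mazzari have shown that free $\B_{\dR,\Delta}^+$-representations of $G_K^\Delta$ descend to a power series ring in $\#\Delta$ variables, and that a $p$-adic representation is de Rham exactly when the resulting differential system is trivial. We give a short proof, starting from Tate's estimates in one variable. A product of resolvents of the Galois action is asymptotic to Tate's normalized trace, so a binomial series turns it into an equivariant projector of finite rank. These projectors give both the decompletion, in all the variables at once, and the passage from $C_\Delta$ to $\B_{\dR,\Delta}^+$.
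\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued extension of $\QQ_p$ with perfect residue field, $G_K$ its absolute Galois group, $\Gamma_K$ the Galois group of its cyclotomic extension, and $\Delta$ a finite set. In \cite{BCM}, Brinon, Chiarellotto and Mazzari extend to $G_K^\Delta$ the theories of Sen \cite{Sen} and Fontaine \cite{Font04}. Their central result \cite[Theorem 5.11]{BCM} is that taking $H_K^\Delta$-invariants, where $H_K=\Ker(G_K\to\Gamma_K)$, and then finite vectors gives an equivalence
$$\Rep^{\fin}_{\B_{\dR,\Delta}^+}(G_K^\Delta)\isomto\Rep^{\fin}_{\sfl_{\dR,\Delta}^+}(\Gamma_K^\Delta),\qquad\sfl_{\dR,\Delta}^+=K_{\Delta,\infty}[\![t_\alpha]\!]_{\alpha\in\Delta},$$
between categories of free semi-linear representations of finite rank. This attaches a module with connection $\D_{\dif}(V)$ to each $p$-adic representation $V$ of $G_K^\Delta$, whose triviality characterizes de Rham representations \cite[Proposition 5.18]{BCM}. The purpose of this note is to prove both statements, in the same generality, by a short linear argument.

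\medskip

We first recall how they have been obtained so far. The proof in \cite{BCM}, which follows \cite{Sen}, \cite{BC} and \cite{AB}, improves a matrix-valued cocycle by successive approximations, one variable after the other. Finite vectors are then determined through an embedding into a product of fields. The passage to $\B_{\dR,\Delta}^+$ uses a faithful flatness statement, a comparison of extension groups and a further computation with cocycles. For finite extensions of $\QQ_p$, Poyeton and Vanni \cite{PV} recover the theory by applying the Tate--Sen formalism of \cite{BC} factor by factor, together with locally analytic vectors in the manner of \cite{BC2}. In one variable, the passage to $\B_{\dR}^+$ can also be based on the vanishing of higher locally analytic vectors (\cf \cite{GPP}), which again rests on the Tate--Sen formalism.

Our argument replaces these steps with one construction. Consider a free representation over the completed cyclotomic tower, and let $\gamma_{n,\alpha}$ generate the $n$-th level of the cyclotomic group of index $\alpha$. If $\lambda_n\in\QQ_p^\times$ tends to $0$ slowly enough, then
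$$Q_n=\prod_{\alpha\in\Delta}\Big(1+\frac{\gamma_{n,\alpha}-1}{\lambda_n}\Big)^{-1}$$
is asymptotic, in operator norm, to Tate's normalized trace applied to the coordinates in a fixed basis. That trace is a projector but need not be equivariant, whereas $Q_n$ is equivariant but need not be a projector. A power series in $Q_n$ has both properties, and its image is the Sen module of level $n$. The construction still works after adding finitely many dimensions to the representation. So finite vectors are dense in such an extension, and this suffices to lift them along the filtration of $\B_{\dR,\Delta}^+$.

\medskip

The note is organized as follows. The second section recalls the three results of Tate on which everything rests. In the third section we construct the projectors (proposition \ref{propproj}) and deduce Sen theory over $C_\Delta$ (theorem \ref{theoSen}). The fourth section recalls the definition of $\B_{\dR,\Delta}^+$ and computes its graded ring. In the fifth section we prove the equivalence (theorem \ref{theomain}), its analogue over $\B_{\dR,\Delta}$ (corollary \ref{cororeg}) and the de Rham criterion (theorem \ref{theodR}). These proofs use no result of \cite{BCM}. Nor do they use the theorems of Sen and Fontaine, which are the case $\#\Delta=1$.

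\begin{rema}
Several ingredients are borrowed. The averaging in lemma \ref{lemmTate} is Tate's, and resolvents of $\gamma$ already occur in \cite[Proposition 7]{Tate}. The series that corrects an approximate idempotent is classical, as is the conjugation of two nearby projectors (\cf \cite[Chapter I, \S4]{Kato}, and \cite{Serre} for Riesz projectors in $p$-adic analysis). The d\'evissage and the treatment of horizontal sections follow \cite{Font04}, \cite{AB} and \cite{BCM}. What we believe to be new is proposition \ref{propproj} and its use in theorem \ref{theoSen} and proposition \ref{proplift}. We do not treat families or overconvergence, for which see \cite{PV}.
\end{rema}

\section{Notations}

Let $k$ be the residue field of $K$, $F_0=\W(k)\big[\frac1p\big]$, and $C$ the completion of an algebraic closure $\Kbar$. Put $K_n=K(\mu_{p^n})$, $K_\infty=\bigcup_nK_n$, $H_K=\Gal(\Kbar/K_\infty)$, $\Gamma_K=\Gal(K_\infty/K)$, and let $\chi$ be the cyclotomic character. We write $\delta=\#\Delta$ and
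$$G=G_K^\Delta,\qquad H=H_K^\Delta,\qquad\Gamma=G/H=\Gamma_K^\Delta.$$

For a closed subextension $F$ of $C/F_0$, the ring $\OO_{F_\Delta}$ is the $p$-adic completion of $\OO_F^{\otimes\Delta}$ (tensor product over $\W(k)$), and $F_\Delta=\OO_{F_\Delta}\big[\frac1p\big]$. This is an $F_0$-Banach algebra for the norm $\abs{x}=\inf\{p^{-j}\,;\,j\in\ZZ,\ x\in p^j\OO_{F_\Delta}\}$. If $F/F_0$ is finite, then $F_\Delta$ is a finite product of fields. Put $K_{n,\Delta}=(K_n)_\Delta$ and $K_{\Delta,\infty}=\bigcup_nK_{n,\Delta}$. The group $G$ acts continuously on $C_\Delta$, by isometries.

If a topological group $\mathcal{G}$ acts continuously on a topological ring $B$, a \emph{free $B$-representation} of $\mathcal{G}$ is a free $B$-module of finite rank with a continuous semi-linear action. These form the category $\Rep_B^{\fin}(\mathcal{G})$. Unless otherwise stated, subspaces and dimensions are taken over $F_0$.

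\begin{defi}
If $G$ acts linearly on an $F_0$-vector space $X$, the space $X_{\fin}$ of \emph{finite vectors} is the union of the $G$-stable subspaces of finite dimension. We put $\D(X)=(X^H)_{\fin}$.
\end{defi}

As $K_\Delta$ has finite dimension and is fixed by $G$, using $K_\Delta$-modules of finite type as in \cite{BCM} gives the same notion.

\begin{nota}
Throughout, $K'$ is a finite Galois extension of $K$ in $\Kbar$. We put $L'=\widehat{K'_\infty}$ and $H'=H_{K'}^\Delta$. The subgroups $H'$ are normal in $G$, and form a basis of neighbourhoods of $1$ in $H$. For $n\gg0$, restriction identifies $H/H'$ with $\Gal(K'_n/K_n)^\Delta$, and $\Gal(K'_\infty/K'_n)$ is topologically generated by the element $\gamma_n$ such that $\chi(\gamma_n)=1+p^n$. Let $\gamma_{n,\alpha}\in G/H'$ have component $\gamma_n$ at $\alpha$ and $1$ elsewhere. It tends to $1$ as $n\to\infty$. It is \emph{central} in $G/H'$, because $\Gal(K'_\infty/K)$ embeds in $\Gal(K'/K)\times\Gamma_K$.
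\end{nota}

\begin{prop}\label{propTate}
(Tate, \cite[\S3, Propositions 6, 7, 9 and 10]{Tate}; \cf also \cite[Proposition 4.1.1]{BC}.)
\begin{itemize}
\item[(i)] We have $C^{H_{K'}}=L'$.
\item[(ii)] For every finite extension $F/K'_\infty$, we have $p\in\Tr_{F/K'_\infty}(\OO_F)$.
\item[(iii)] There is a constant $c\geq1$ with the following property. For $n\gg0$, the normalized trace $R_n\colon L'\to K'_n$ is a $K'_n$-linear projector of norm $\leq c$ commuting with $\gamma_n$, and $\gamma_n-1$ is bijective on $\Ker(R_n)$ with inverse of norm $\leq c$.
\end{itemize}
\end{prop}

A $p$-adically complete torsion-free $\W(k)$-module is the completion of a free one (lift a basis modulo $p$). Expanding all the tensor factors but one in such bases, we can compute invariants one factor at a time. Thus (i) gives
\begin{equation}\label{eqinv}
C_\Delta^{H'}=L'_\Delta.
\end{equation}

\begin{lemm}\label{lemmdescent}
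Let $F$ be a finite extension of $F_0$.
\begin{itemize}
\item[(i)] If $F'/F$ is finite Galois with group $\Sigma$, and $M$ is an $F'_\Delta$-module with a semi-linear action of $\Sigma^\Delta$, then $F'_\Delta\otimes_{F_\Delta}M^{\Sigma^\Delta}\isomto M$.
\item[(ii)] An $F_\Delta$-module $N$ that becomes free of rank $d$ over some commutative ring $A\supset F_\Delta$ is free of rank $d$.
\end{itemize}
\end{lemm}

\begin{proof}
For (i), apply Galois descent of vector spaces to each copy of $F'$ in turn. For (ii), write $F_\Delta=\prod_jE_j$ as a product of fields, and accordingly $A=\prod_jA_j$ and $N=\prod_jN_j$. Each $A_j$ is nonzero, and $A_j\otimes_{E_j}N_j$ is free of rank $d$. Hence $\dim_{E_j}N_j=d$ for all $j$.
\end{proof}

\section{Sen theory for \texorpdfstring{$C_\Delta$}{C Delta}-representations}

\subsection{Almost \'etale descent}

\begin{lemm}\label{lemmTate}
(\cf \cite[\S3.2]{Tate}) Let $W$ be a free $C_\Delta$-representation of $H'$, with the sup norm attached to a basis, and assume that $H'$ acts by isometries. Every continuous cocycle $z\colon H'\to W$ has the form $z_h=h(b)-b$ with $\abs{b}\leq p^\delta\norm{z}$, where $\norm{z}=\sup_h\abs{z_h}$.
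\end{lemm}

\begin{proof}
We may assume $z\neq0$. Choose a finite Galois extension $F/K'_\infty$ such that $\abs{z_\nu}\leq p^{-\delta-1}\norm{z}$ for all $\nu\in N:=\Gal(\Kbar/F)^\Delta$, and a set $S$ of representatives of $H'/N$. Take $a_0\in\OO_F$ of trace $p$ and put $a=(a_0/p)^{\otimes\Delta}$. Then $a$ is fixed by $N$, $\abs{a}\leq p^\delta$ and $\sum_{\tau\in S}\tau(a)=1$.

Put $b_0=-\sum_{\tau\in S}\tau(a)z_\tau$, so that $\abs{b_0}\leq p^\delta\norm{z}$. Given $h\in H'$, write $h\tau=\tau'\nu_\tau$ with $\tau'\in S$ and $\nu_\tau\in N$. As $h(z_\tau)=z_{\tau'}+\tau'(z_{\nu_\tau})-z_h$, we get
$$z_h-\big(h(b_0)-b_0\big)=\sum_{\tau\in S}\tau'(az_{\nu_\tau}).$$
The left hand side is thus a cocycle of norm $\leq\norm{z}/p$. Repeat the construction with it, and sum the resulting series $b=b_0+b_1+\cdots$.
\end{proof}

\begin{coro}\label{corobasis}
Every free $C_\Delta$-representation $W$ of $G$ has a basis fixed by $H'$, for a suitable $K'$.
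\end{coro}

\begin{proof}
Take any basis $(w_i)$, with its sup norm, and choose $K'$ such that $\abs{h(w_i)-w_i}\leq p^{-\delta-1}$ for all $i$ and all $h\in H'$. Then $H'$ preserves the unit ball, so it acts by isometries. By lemma \ref{lemmTate}, we have $h(w_i)-w_i=h(b_i)-b_i$ with $\abs{b_i}<1$. The elements $w_i-b_i$ form the required basis.
\end{proof}

\subsection{Normalized traces on a representation}

\begin{prop}\label{propproj}
Let $X$ be an $F_0$-Banach space with a continuous linear action of $G/H'$. Assume that $X$ is a topological direct sum $X'\oplus E$, where $X'$ is stable and is a free $L'_\Delta$-representation with basis $e_1,\ldots,e_d$, and where $E$ has finite dimension but need not be stable. For $n\gg0$, there are continuous $G$-equivariant projectors $\Pi_n$ of $X$ such that:
\begin{itemize}
\item[(i)] $\Pi_n(x)\to x$ for all $x\in X$;
\item[(ii)] $\Pi_n(X)=\Pi_n\big(\bigoplus_iK'_{n,\Delta}e_i\oplus E\big)$, so that $\Pi_n(X)\subset X_{\fin}$;
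\item[(iii)] each $x\in X_{\fin}$ lies in $\Pi_n(X)$ for all large $n$;
\item[(iv)] $\Pi_n$ is $K'_{n,\Delta}$-linear if $E=0$.
\end{itemize}
In particular, $X_{\fin}$ is dense in $X$.
\end{prop}

\begin{proof}
Fix a norm on $E$, and give $X=\bigoplus_iL'_\Delta e_i\oplus E$ the sup norm. We write $o(1)$ for a sequence of operators on $X$ whose norms tend to $0$ as $n\to\infty$.

Let $\sigma_{n,\alpha}$ (resp. $\rho_{n,\alpha}$) be the operator that is the identity on $E$, and acts on each coordinate in $L'_\Delta$ by $\gamma_n$ (resp. $R_n$) on the tensor factor of index $\alpha$. Then $\rho_n=\prod_\alpha\rho_{n,\alpha}$ is a projector onto $\bigoplus_iK'_{n,\Delta}e_i\oplus E$, of norm $\leq c^\delta$. These images increase with $n$ and have dense union, so $\rho_n(x)\to x$ for all $x\in X$.

\medskip

\noindent
$\bullet$ \emph{An equivariant approximation of $\rho_n$.} For $a_i\in L'_\Delta$ and $v\in E$, we have
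$$(\gamma_{n,\alpha}-\sigma_{n,\alpha})\Big(\sum_ia_ie_i+v\Big)=\sum_i\gamma_{n,\alpha}(a_i)\big(\gamma_{n,\alpha}(e_i)-e_i\big)+\gamma_{n,\alpha}(v)-v.$$
By continuity of the action at the $e_i$ and at a basis of $E$, this gives $\gamma_{n,\alpha}-\sigma_{n,\alpha}=o(1)$. Choose $\lambda_n\in\QQ_p^\times$ tending to $0$ slowly enough that
\begin{equation}\label{eqslow}
\lambda_n^{-1}(\gamma_{n,\alpha}-\sigma_{n,\alpha})=o(1)\qquad\text{for all }\alpha\in\Delta.
\end{equation}
On $L'$, the operator $1+\lambda_n^{-1}(\gamma_n-1)$ is the identity on $K'_n$. As soon as $c\abs{\lambda_n}<1$, proposition \ref{propTate} (iii) shows that it is invertible on $\Ker(R_n)$, with inverse
$$\lambda_n(\gamma_n-1)^{-1}\big(1+\lambda_n(\gamma_n-1)^{-1}\big)^{-1}$$
of norm $\leq c\abs{\lambda_n}$. Its inverse on $L'$ is therefore within $c^2\abs{\lambda_n}$ of $R_n$. Letting an operator act on one tensor factor does not increase its norm, hence
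$$\big(1+\lambda_n^{-1}(\sigma_{n,\alpha}-1)\big)^{-1}=\rho_{n,\alpha}+o(1).$$
These inverses are bounded independently of $n$. By \eqref{eqslow} and the geometric series, $1+\lambda_n^{-1}(\gamma_{n,\alpha}-1)$ is also invertible on $X$ for $n\gg0$, with inverse $\rho_{n,\alpha}+o(1)$. Taking the product over $\alpha$, we obtain
$$Q_n:=\prod_{\alpha\in\Delta}\big(1+\lambda_n^{-1}(\gamma_{n,\alpha}-1)\big)^{-1}=\rho_n+o(1).$$

\noindent
$\bullet$ \emph{The projector.} As the $\rho_n$ are uniformly bounded projectors, $N_n:=Q_n-Q_n^2$ is $o(1)$. For $n\gg0$ we may thus put
$$\Pi_n=\tfrac12+\big(Q_n-\tfrac12\big)\sum_{j=0}^\infty\binom{2j}{j}N_n^j.$$
The square of the series is $(1-4N_n)^{-1}$, and $(2Q_n-1)^2=1-4N_n$. Hence $(2\Pi_n-1)^2=1$, which means that $\Pi_n$ is a projector. Moreover $\Pi_n=Q_n+o(1)=\rho_n+o(1)$, which proves (i). Any continuous operator that commutes with the $\gamma_{n,\alpha}$ commutes with $\Pi_n$. This gives (iv), and also the equivariance, since the $\gamma_{n,\alpha}$ are central.

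The operator $u_n=\Pi_n\rho_n+(1-\Pi_n)(1-\rho_n)$ is $1+o(1)$, so it is bijective for $n\gg0$. Then $\Pi_n(X)=\Pi_nu_n(X)=\Pi_n\rho_n(X)$. This subspace is stable and of finite dimension, whence (ii).

Finally, let $U\subset X$ be a stable subspace of finite dimension. The injective operator $Q_n^{-1}$ preserves $U$, hence so do $Q_n$ and $\Pi_n$. By (i), the projectors $1-\Pi_n$ of $U$ tend to $0$ in norm, so they vanish for $n\gg0$. This proves (iii).
\end{proof}

\subsection{Decompletion}

\begin{theo}\label{theoSen}
(\cf \cite[Theorem 3]{Sen}, \cite[Theorem 3.28]{BCM}) A free $C_\Delta$-representation $W$ of $G$ has a basis contained in $\D(W)$. Every such basis is a basis of $\D(W)$ over $K_{\Delta,\infty}$.
\end{theo}

\begin{proof}
Choose $K'$ and a basis $e_1,\ldots,e_d$ fixed by $H'$ (corollary \ref{corobasis}). By \eqref{eqinv}, we have $X:=W^{H'}=\bigoplus_iL'_\Delta e_i$. Apply proposition \ref{propproj} with $E=0$. The $K'_{n,\Delta}$-module $\Pi_n(X)$ is generated by the $d$ elements $\Pi_n(e_i)$. These tend to the $e_i$, so for $n\gg0$ they form a basis of $W$, and $\Pi_n(X)$ is free on them. Lemma \ref{lemmdescent}, applied to the action of $H/H'=\Gal(K'_n/K_n)^\Delta$, provides a basis of $\Pi_n(X)$ fixed by $H$. This is a basis of $W$ contained in $\D(W)$.

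Now let $y_1,\ldots,y_d\in\D(W)$ be any basis of $W$. For $n\gg0$ we have $\bigoplus_iK'_{n,\Delta}y_i\subset\Pi_n(X)$, with equality because the dimensions agree. Taking the union over $n$ gives $X_{\fin}=\bigoplus_iK'_{\Delta,\infty}y_i$, and taking $H$-invariants gives $\D(W)=\bigoplus_iK_{\Delta,\infty}y_i$.
\end{proof}

\section{The period ring \texorpdfstring{$\B_{\dR,\Delta}^+$}{BdR+}}

We use the following standard facts in one variable (\cf \cite{Font94}). Let $\OO_{C^\flat}=\varprojlim_{x\mapsto x^p}\OO_C/(p)$, $\widetilde{p}=(p,p^{1/p},\ldots)$ and $\xi=p-[\widetilde{p}]$. The ring $\OO_{C^\flat}$ is a domain, and the $j$-th projection identifies $\OO_{C^\flat}/(\widetilde{p}^{\,p^j})$ with $\OO_C/(p)$. The ring $\B_{\dR}^+$ contains $\Kbar$. It also contains an element $t$, equal to $\xi$ times a unit, on which $G_K$ acts through $\chi$.

\begin{defi}
(\cf \cite[\S4]{BCM}) Put $\OO_{C_\Delta}^\flat=\varprojlim_{x\mapsto x^p}\OO_{C_\Delta}/(p)$, and let $\theta\colon\W(\OO_{C_\Delta}^\flat)\to\OO_{C_\Delta}$ be Fontaine's map. It is onto, because Frobenius is onto on $\OO_{C_\Delta}/(p)$. Let $\A_{\inf,\Delta}$ be the $(p,\Ker(\theta))$-adic completion of $\W(\OO_{C_\Delta}^\flat)$, and
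$$\B_r=\A_{\inf,\Delta}\big[\tfrac1p\big]/\Ker(\theta)^r,\qquad\B_{\dR,\Delta}^+=\varprojlim_r\B_r,\qquad\Fil^r=\Ker(\B_{\dR,\Delta}^+\to\B_r).$$
Each $\B_r$ has the $p$-adic topology defined by the image of $\A_{\inf,\Delta}$, and $\B_{\dR,\Delta}^+$ has the inverse limit topology. In particular $\B_1=C_\Delta$.
\end{defi}

Each $\alpha\in\Delta$ gives maps $\OO_{C^\flat}\to\OO_{C_\Delta}^\flat$ and $\B_{\dR}^+\to\B_{\dR,\Delta}^+$, written $x\mapsto x_\alpha$. For $\um\in\NN^\Delta$, we put $x^{\um}=\prod_\alpha x_\alpha^{m_\alpha}$ and $\abs{\um}=\sum_\alpha m_\alpha$.

\begin{prop}\label{propgr}
(\cf \cite[\S4]{BCM}) Each $\B_r$ is a Banach algebra on which $G$ acts continuously. The ideal $\Fil^r$ is generated by the $t^{\um}$ with $\abs{\um}=r$, and
$$\Ker(\B_{r+1}\to\B_r)=\bigoplus_{\abs{\um}=r}C_\Delta t^{\um}$$
as topological $C_\Delta$-modules.
\end{prop}

\begin{proof}
Put $S_j=\big(\OO_{C^\flat}/(\widetilde{p}^{\,p^j})\big)^{\otimes\Delta}$ (tensor product over $k$). The $j$-th projection identifies $S_j$ with $\OO_{C_\Delta}/(p)$, and the map $S_{j+1}\to S_j$ with Frobenius. So $\OO_{C_\Delta}^\flat=\varprojlim_jS_j$. As $\OO_{C_\Delta}$ is the completion of a free $\W(k)$-module, $\theta$ has a $\W(k)$-linear section $\eta$. Consider the map
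$$\Phi\colon\OO_{C_\Delta}[\![T_\alpha]\!]_{\alpha\in\Delta}\to\W(\OO_{C_\Delta}^\flat)=\varprojlim_j\W_j(S_j),\qquad\sum_{\um}a_{\um}T^{\um}\mapsto\sum_{\um}\eta(a_{\um})\xi^{\um}.$$
It is well defined because the $\xi_\alpha$ are nilpotent in the truncated Witt rings $\W_j(S_j)$. It is $\W(k)$-linear, and satisfies $\Phi(T_\alpha f)=\xi_\alpha\Phi(f)$.

Since $\widetilde{p}$ is not a zero divisor, $\OO_{C^\flat}/(\widetilde{p}^{\,p^j})$ is free over $k[T]/(T^{p^j})$, where $T$ acts by $-\widetilde{p}$. Hence $S_j$ is free over the artinian local ring $k[T_\alpha]_\alpha/(T_\alpha^{p^j})_\alpha$, and any lift of a $k$-basis of $S_0=S_j/(T_\alpha)_\alpha$ is a basis. Passing to the limit over $j$, we see that $\Phi$ is bijective modulo $p$. Its source and target are $p$-adically complete and have no $p$-torsion, so $\Phi$ is bijective.

Now $\theta\circ\Phi$ takes the constant term. Thus $\Ker(\theta)=(\xi_\alpha)_\alpha$, and $\Phi$ carries $(T_\alpha)_\alpha^r$ onto $\Ker(\theta)^r$. It follows that $\A_{\inf,\Delta}=\W(\OO_{C_\Delta}^\flat)$, and that $\Phi$ induces isomorphisms of Banach spaces $C_\Delta[T_\alpha]_\alpha/(T_\alpha)_\alpha^r\isomto\B_r$. This proves the assertions on the filtration with $\xi$ in place of $t$, and these two elements differ by a unit.

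Finally, the ring $\A_{\inf,\Delta}/(p^j,\Ker(\theta)^r)$ is generated by the images of the $\delta$ copies of $\W(\OO_{C^\flat})/(p^j,\xi^r)$: the subring they generate contains the $\xi_\alpha$ and maps onto $S_0$. Its elements therefore have open stabilizers, so the action on $\B_r$ is continuous.
\end{proof}

\begin{nota}
The natural map $\sfl_{\dR,\Delta}^+:=K_{\Delta,\infty}[\![t_\alpha]\!]_{\alpha\in\Delta}\to\B_{\dR,\Delta}^+$ is injective on graded rings by proposition \ref{propgr}. So $\sfl_r:=\sfl_{\dR,\Delta}^+/(t_\alpha)_\alpha^r$ is a subring of $\B_r$, and it is clearly contained in $\D(\B_r)$. We also write $\B_\infty=\B_{\dR,\Delta}^+$ and $\sfl_\infty=\sfl_{\dR,\Delta}^+$. For $1\leq s\leq\infty$, the subring $\sfl_s\subset\B_s$ has the induced topology.

The element $t_\Delta=\prod_\alpha t_\alpha$ is not a zero divisor, as one sees on the graded ring. We put $\B_{\dR,\Delta}=\B_{\dR,\Delta}^+\big[\frac1{t_\Delta}\big]$ and $\sfl_{\dR,\Delta}=\sfl_{\dR,\Delta}^+\big[\frac1{t_\Delta}\big]$.
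\end{nota}

\section{Sen theory for \texorpdfstring{$\B_{\dR,\Delta}^+$}{BdR+}-representations}

\subsection{Lifting finite vectors}

Let $1\leq s\leq\infty$ and let $W$ be a free $\B_s$-representation of $G$. For finite $r\leq s$, put $W_r=W/\Fil^rW$. Products of finite vectors are finite, so $\D(W_r)$ is an $\sfl_r$-module. When $s=\infty$, we modify the definition of $\D$ as in \cite{Font04}, by putting
$$\D(W)=\varprojlim_r\D(W_r)\subset W^H.$$
For $r<s$, proposition \ref{propgr} shows that the kernel of $W_{r+1}\to W_r$ is the free $C_\Delta$-representation $\gr^rW=\bigoplus_{\abs{\um}=r}t^{\um}W_1$. As $G$ acts on $t^{\um}$ through a character $\Gamma\to\ZZ_p^\times$, we have
\begin{equation}\label{eqgr}
\D(\gr^rW)=\bigoplus_{\abs{\um}=r}t^{\um}\D(W_1).
\end{equation}

\begin{prop}\label{proplift}
For $1\leq r<s$, the map $\D(W_{r+1})\to\D(W_r)$ is surjective.
\end{prop}

\begin{proof}
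Choose $K'$ and a basis $(e_i)$ of $W_1$ fixed by $H'$. The $t^{\um}e_i$ form a basis of $\gr^rW$ fixed by $H'$, so lemma \ref{lemmTate} applies to $\gr^rW$. If $w\in W_{r+1}$ lifts an element of $W_r^{H'}$, the cocycle $h\mapsto h(w)-w$ is therefore a coboundary in $\gr^rW$. This shows that $W_{r+1}^{H'}\to W_r^{H'}$ is surjective.

Let $U\subset W_r^H$ be a stable subspace of finite dimension, and $X$ its inverse image in $W_{r+1}^{H'}$. We have an exact sequence of Banach representations of $G/H'$
$$0\to\bigoplus_{\um,i}L'_\Delta t^{\um}e_i\to X\to U\to0.$$
Apply proposition \ref{propproj}, taking for $E$ any linear complement of the kernel: $X_{\fin}$ is dense in $X$. Its image in $U$ is a dense subspace, hence is all of $U$. So each element of $U$ lifts to a finite vector, and the average of this lift over the finite group $H/H'$ is a lift in $\D(W_{r+1})$.
\end{proof}

\begin{lemm}\label{lemmft}
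Every $G$-stable sub-$\sfl_s$-module of finite type of $W^H$ lies in $\D(W)$.
\end{lemm}

\begin{proof}
Its image in $W_r$ is generated over $K_{\Delta,\infty}$ by finitely many elements $y_j$. Fix a finite set of topological generators of $\Gamma$, stable under inversion. For $n\gg0$, these preserve $\sum_jK_{n,\Delta}y_j$. This subspace has finite dimension, so it is closed, hence stable under $\Gamma$. It therefore lies in $\D(W_r)$.
\end{proof}

\begin{theo}\label{theomain}
(\cf \cite[Theorems 3.28 and 5.11]{BCM}) Let $1\leq s\leq\infty$. A free $\B_s$-representation $W$ of $G$ has a basis contained in $\D(W)$, and every such basis is a basis of $\D(W)$ over $\sfl_s$. The functor
$$\D\colon\Rep_{\B_s}^{\fin}(G)\to\Rep_{\sfl_s}^{\fin}(\Gamma)$$
is an equivalence of categories, with quasi-inverse $Y\mapsto\B_s\otimes_{\sfl_s}Y$.
\end{theo}

\begin{proof}
By theorem \ref{theoSen}, $W_1$ has a basis in $\D(W_1)$. By proposition \ref{proplift} it lifts to $\D(W)$, and the lift is a basis of $W$ because $\B_s$ is $\Fil^1$-adically complete.

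Let $(y_i)$ be any basis of $W$ contained in $\D(W)$. We show by induction on $r$ that $\D(W_r)=\bigoplus_i\sfl_ry_i$. The case $r=1$ is theorem \ref{theoSen}. If it holds for $r$, then any $x\in\D(W_{r+1})$ differs from an element of $\bigoplus_i\sfl_{r+1}y_i$ by an element of $\D(\gr^rW)$. The latter lies in $\bigoplus_i\sfl_{r+1}y_i$ as well, by \eqref{eqgr} and the case $r=1$. Passing to the limit if $s=\infty$, we get $\D(W)=\bigoplus_i\sfl_sy_i$.

The matrices of the action on $\D(W)$ in this basis are those of the action on $W$, so they are continuous. Thus $\D(W)\in\Rep_{\sfl_s}^{\fin}(\Gamma)$ and $\B_s\otimes_{\sfl_s}\D(W)\isomto W$.

Conversely, let $Y\in\Rep_{\sfl_s}^{\fin}(\Gamma)$ and $W=\B_s\otimes_{\sfl_s}Y$. By lemma \ref{lemmft}, a basis of $Y$ is a basis of $W$ contained in $\D(W)$. Hence $Y=\D(W)$.
\end{proof}

\begin{rema}
For $s=\infty$, the functor of \cite{BCM} is written $W\mapsto\varprojlim_r\big(W^H/(\Fil^r\sfL^+)W^H\big)_{\fin}$, where $\sfL^+=(\B_{\dR,\Delta}^+)^H$ has the induced filtration. It coincides with $\D$. Indeed, $W$ has a basis fixed by $H$, so $W^H/(\Fil^r\sfL^+)W^H$ injects into $W_r^H$, and its image contains $\D(W_r)$ by proposition \ref{proplift}. For any $s$, such a basis also shows that $W\mapsto W^H$ is an equivalence from $\Rep_{\B_s}^{\fin}(G)$ to $\Rep^{\fin}_{\B_s^H}(\Gamma)$.
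\end{rema}

\begin{defi}
A semi-linear representation of $G$ over $\B_{\dR,\Delta}$ is \emph{regular} if it has the form $W\big[\frac1{t_\Delta}\big]$ with $W\in\Rep^{\fin}_{\B_\infty}(G)$. Regular representations of $\Gamma$ over $\sfl_{\dR,\Delta}$ are defined in the same way. Morphisms are the equivariant linear maps.
\end{defi}

\begin{coro}\label{cororeg}
(\cf \cite[Theorem 5.12]{BCM}) The rule $W\big[\frac1{t_\Delta}\big]\mapsto\D(W)\big[\frac1{t_\Delta}\big]$ is an equivalence between these two categories of regular representations. A quasi-inverse is given by extension of scalars.
\end{coro}

\begin{proof}
A morphism $W\big[\frac1{t_\Delta}\big]\to W'\big[\frac1{t_\Delta}\big]$ sends $W$ into $t_\Delta^{-j}W'$ for some $j$, hence $\D(W)$ into $\D(t_\Delta^{-j}W')=t_\Delta^{-j}\D(W')$. So the rule does not depend on the choice of $W$, and is functorial. It remains to invert $t_\Delta$ in the two natural isomorphisms of theorem \ref{theomain}.
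\end{proof}

\subsection{The connection and its horizontal sections}

Let $Y\in\Rep_{\sfl_\infty}^{\fin}(\Gamma)$ and $Y_r=\sfl_r\otimes_{\sfl_\infty}Y$. By theorem \ref{theomain}, $Y_r$ is a union of continuous representations of $\Gamma$ of finite dimension. On each of them, an element $\gamma$ close enough to $1$ in the factor of index $\alpha$ acts by $\exp\big(\log(\chi(\gamma))\nabla_\alpha\big)$, where
$$\nabla_\alpha=\lim_{\gamma\to1}\frac{\gamma-1}{\log(\chi(\gamma))}.$$
In particular, an element of $Y_r$ is killed by all the $\nabla_\alpha$ if and only if its stabilizer is open.

The operators $\nabla_\alpha$ commute with each other and with $\Gamma$. They are compatible as $r$ varies, so they act on $Y$. Differentiating $\gamma(ay)=\gamma(a)\gamma(y)$ gives
$$\nabla_\alpha(ay)=t_\alpha\frac{\partial a}{\partial t_\alpha}\,y+a\nabla_\alpha(y)\qquad(a\in\sfl_\infty,\ y\in Y).$$
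Thus $\nabla=\sum_\alpha\nabla_\alpha\otimes\frac{\mathrm{d}t_\alpha}{t_\alpha}$ is an integrable connection with logarithmic poles on $Y$. It extends to a regular connection on $M=Y\big[\frac1{t_\Delta}\big]$, which induces on each $t_\Delta^{-j}Y$ the connection of that representation.

\begin{prop}\label{prophoriz}
(\cf \cite[Proposition 5.16]{BCM}) We have $K_{\Delta,\infty}\otimes_{K_\Delta}M^\Gamma\isomto M^{\nabla=0}$.
\end{prop}

\begin{proof}
By lemma \ref{lemmdescent} (i), applied to the extensions $K_n/K$, the left hand side identifies with the set of elements of $M$ whose stabilizer is open. These are horizontal. Conversely, let $y\in M$ be horizontal. Replacing $Y$ with some $t_\Delta^{-j}Y$, we may assume $y\in Y$.

The operator $\Theta=\sum_\alpha\nabla_\alpha$ is $K_{\Delta,\infty}$-linear on $Y_1$, and preserves a subspace of finite dimension that contains a basis. So $P(\Theta)=0$ on $Y_1$ for some nonzero $P\in F_0[T]$. By the Leibniz rule, $P(\Theta-r)=0$ on $\Ker(Y_{r+1}\to Y_r)=\bigoplus_{\abs{\um}=r}t^{\um}Y_1$. Choose $r_0\geq1$ such that $P(-r)\neq0$ for all $r\geq r_0$. Then $\Theta$ is injective on these kernels for $r\geq r_0$, so the equivariant map $Y^{\nabla=0}\to Y_{r_0}$ is injective. The image of $y$ has an open stabilizer, hence so does $y$.
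\end{proof}

\subsection{Application to \texorpdfstring{$p$}{p}-adic representations}

Let $V$ be a continuous representation of $G$ on a $\QQ_p$-vector space of finite dimension. Put
$$\D_{\dif}^+(V)=\D(\B_{\dR,\Delta}^+\otimes_{\QQ_p}V),\qquad\D_{\dif}(V)=\D_{\dif}^+(V)\big[\tfrac1{t_\Delta}\big],\qquad\D_{\dR}(V)=(\B_{\dR,\Delta}\otimes_{\QQ_p}V)^G.$$
One says that $V$ is \emph{de Rham} when the map
$$\alpha_{\dR}(V)\colon\B_{\dR,\Delta}\otimes_{K_\Delta}\D_{\dR}(V)\to\B_{\dR,\Delta}\otimes_{\QQ_p}V$$
is bijective. A module with connection $M$ over $\sfl_{\dR,\Delta}$ is \emph{trivial} when $\sfl_{\dR,\Delta}\otimes_{K_{\Delta,\infty}}M^{\nabla=0}\to M$ is bijective.

\begin{theo}\label{theodR}
(\cf \cite[Proposition 5.18]{BCM}) The connection on $\D_{\dif}(V)$ is trivial if and only if $V$ is de Rham.
\end{theo}

\begin{proof}
If $x\in\D_{\dR}(V)$, then $t_\Delta^jx\in\B_{\dR,\Delta}^+\otimes_{\QQ_p}V$ for some $j$. This element is fixed by $H$ and spans a stable line, so it lies in $\D_{\dif}^+(V)$. Hence $\D_{\dR}(V)=\D_{\dif}(V)^\Gamma$. By proposition \ref{prophoriz}, the connection is trivial if and only if
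$$f\colon\sfl_{\dR,\Delta}\otimes_{K_\Delta}\D_{\dR}(V)\to\D_{\dif}(V)$$
is bijective. By theorem \ref{theomain}, extending scalars to $\B_{\dR,\Delta}$ turns $f$ into $\alpha_{\dR}(V)$. So $V$ is de Rham if $f$ is bijective.

Conversely, assume that $V$ is de Rham. Then $\D_{\dR}(V)$ is free of finite rank over $K_\Delta$ by lemma \ref{lemmdescent} (ii), so $f$ is a morphism of regular representations. Its extension to $\B_{\dR,\Delta}$ is an isomorphism, hence so is $f$ by corollary \ref{cororeg}.
\end{proof}

We close with a criterion for recognizing $\D_{\dif}^+(V)$, which gives the link with $(\varphi,\Gamma)$-modules.

\begin{prop}\label{propphiGamma}
Let $P$ be a projective $\sfl_{\dR,\Delta}^+$-module of finite type with a semi-linear action of $\Gamma$. Every $\B_{\dR,\Delta}^+$-linear and $G$-equivariant isomorphism from $\B_{\dR,\Delta}^+\otimes_{\sfl_{\dR,\Delta}^+}P$ to $W:=\B_{\dR,\Delta}^+\otimes_{\QQ_p}V$ restricts to an isomorphism $P\isomto\D_{\dif}^+(V)$.
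\end{prop}

\begin{proof}
Being projective, $P$ injects into $W$, and it lands in $\D(W)$ by lemma \ref{lemmft}. The projective $K_{\Delta,\infty}$-module $\sfl_1\otimes_{\sfl_\infty}P$ is defined over some $K_{n,\Delta}$ and becomes free over $C_\Delta$, so it is free by lemma \ref{lemmdescent} (ii). Lifting a basis to $P$ gives a basis of $W$, which generates $\D(W)$ by theorem \ref{theomain}.
\end{proof}

\begin{rema}
Let $K/\QQ_p$ be finite. Take for $P$ the overconvergent $(\varphi,\Gamma)$-module of $V$ (\cf \cite{PZ}, \cite{CKZ}) at a suitable radius, with scalars extended to $\sfl_{\dR,\Delta}^+$ along the localization map $i_{n,\Delta}$ of \cite[\S5]{BCM}. Proposition \ref{propphiGamma} then gives the comparison of \cite[Theorem 5.23]{BCM}. The overconvergence theorem and the construction of $i_{n,\Delta}$ are inputs to this last application, and are not reproved here. They play no role in theorems \ref{theomain} and \ref{theodR}.
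\end{rema}

\end{document}
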